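# Ultraviolet behavior of the sausage and O(3) thermodynamic Bethe ansatz: from a singular Liouville equation to the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic Bethe ansatz of the sausage model is a system of nonlinear integral equations on the affine Dynkin diagram $\widehat D_N$. The case $N=\infty$ describes the $O(3)$ sigma model. Fateev, Onofri and Zamolodchikov predicted in 1993 that, at short distances, its effective central charge is given by the lowest eigenvalue of $-\Delta+R/4$ along an explicit Ricci flow on the sphere. We prove this prediction, uniformly in $N$, for both the massive and the massless system. In particular, the $O(3)$ equations are asymptotically free, with the exact one-loop coefficient.

The proof shows that the nonlocal system is asymptotic to a local Liouville equation. Its solution is a hyperbolic metric on a strip, and the eigenvalue appears as the accessory parameter of this metric.

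## 1. Introduction

### 1.1. Overview

We study, for small $r>0$, the thermodynamic Bethe ansatz (TBA) equations

$$
\log Y_a(\theta)=-\rho_a(\theta)+\sum_{b\sim a}\int_{\mathbb R}\frac{\log(1+Y_b(\theta'))}{2\pi\cosh(\theta-\theta')}\,d\theta' . \tag{1.1}
$$

Here $4\le N\le\infty$, and $b\sim a$ means adjacency in $\widehat D_N$. The nodes $2,\dots,N-2$ form a chain, the nodes $0,1$ are attached to $2$, and the nodes $N-1,N$ are attached to $N-2$. For $N=\infty$ the chain is infinite and the second fork is absent. The sources vanish for $a\ge2$, and

$$
(\rho_0,\rho_1)=(r\cosh\theta,\,0)\quad\text{(massive)},\qquad\text{or}\qquad(\rho_0,\rho_1)=\left(\tfrac r2e^{\theta},\,\tfrac r2e^{-\theta}\right)\quad\text{(massless)}. \tag{1.2}
$$

A solution is *admissible* if each $Y_a$ is positive, continuous and bounded and, when $N=\infty$, $\sup\log(1+Y_a)=o(a)$ as $a\to\infty$. Its *effective central charge* is

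$$
c_N(r)=\frac3{\pi^2}\sum_{a=0,1}\int_{\mathbb R}\rho_a\log(1+Y_a)\,d\theta . \tag{1.3}
$$

We compare $c_N(r)$ with a spectral invariant of the *sausage metrics* on $\mathbb S^2$,

$$
g_u=\frac{\sinh 2u}{\cosh 2x+\cosh 2u}\,(dx^2+d\vartheta^2),\qquad x\in\mathbb R,\quad \vartheta\in\mathbb R/2\pi\mathbb Z,\quad u>0 .
$$

Writing $R$ for the scalar curvature, let

$$
\lambda(u)=\text{the lowest eigenvalue of }-\Delta_{g_u}+\tfrac14R_{g_u}.
$$

Our contributions are the following.

- Existence and uniqueness for (1.1), and the law $2-c_N(r)\sim\frac{6}{N-2}\,\lambda\big(\frac{\log(1/r)}{N-2}\big)$ as $r\to0$, uniformly in $N$ (Theorem 4.1). This settles the conjecture of [FOZ].
- Asymptotic freedom of the $O(3)$ equations: $2-c_\infty(r)\sim 3/\log(1/r)$ (Corollary 4.2).
- Convergence of the rescaled solution to a hyperbolic metric (Theorem 4.3).

### 1.2. Organization

Sections 2 and 3 review the equations and the geometry behind the conjecture, and Section 4 states the results. In Section 5 we rewrite (1.1) as a monotone equation on a strip. The limiting profile is constructed in Section 6, and convergence to it is proved in Section 7. The central charge is computed in Section 8. Two elementary lemmas are proved in the appendices.

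### 1.3. Notations

- $C$ denotes positive constants independent of $r$ and $N$. They may depend on auxiliary parameters fixed beforehand.
- $f\asymp g$ means $C^{-1}g\le f\le Cg$, and $f\sim g$ means $f/g\to1$.
- $\partial_\nu$ is the outer normal derivative, and $a_+=\max\{a,0\}$.
- $\Lambda(t)=\log(1+e^t)=t+\log(1+e^{-t})$, and $\operatorname{Li}_2(z)=\sum_{n\ge1}z^n/n^2$.

## 2. The TBA system

### 2.1. Origin and known results

The TBA [Z1] computes the ground state energy of an integrable field theory on a circle from its scattering matrix. The parameter $r$ is the length of the circle in units of the mass scale. The system (1.1) was derived in [FOZ] for the sausage model, and in [FZ] for the $O(3)$ sigma model; see also [ABR, §2] and [BKL]. The two choices in (1.2) correspond to the topological angles $0$ and $\pi$.

Hilfiker and Runkel [HR] proved existence and uniqueness for TBA systems whose adjacency matrix has spectral radius less than $2$. The diagram $\widehat D_N$ lies exactly at the threshold. Its source-free equations have no constant solution, the $Y_a$ become unbounded as $r\to0$, and the corrections to $c_N$ are logarithmic.

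For fixed $N$, Ahn, Balog and Ravanini [ABR, Appendix A] obtained the correction by a formal expansion, modelled on Zamolodchikov's treatment of the sinh-Gordon equation [Z2]. It leads to an ordinary differential equation in $\theta$. This is the closest earlier analysis.

### 2.2. Reduction to a local equation

When $N$ is comparable to $\log(1/r)$ or larger, the node index becomes a second space variable. We show that $Y_a(\theta)$ is then asymptotic to a multiple of $v^2$, where

$$
\Delta\log v=-v^{-2}\ \text{ in a strip},\qquad v=0\ \text{ on }\Gamma,\qquad \partial_\nu v=1\ \text{ on the rest of the boundary}. \tag{2.1}
$$

Here $\Gamma$ consists of the two half-lines where the source is large. Thus $v^{-2}|dz|^2$ is a hyperbolic metric, complete at $\Gamma$, and each fork of the diagram produces a horocyclic boundary. The argument has three steps.

1. We solve (2.1) using the ground state of the sausage metric.
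2. We turn the solution into barriers for (1.1).
3. We express $2-c_N(r)$ as a Pohozaev flux across the strip and pass to the limit.

Several ingredients have precedents. The Liouville equation is known as a formal continuum limit of Y-systems [W]. Step 2 follows the general principle that monotone consistent schemes converge [BS]. The flux is a finite-difference version of the dilogarithm method of [Z1, Z2, ABR]. Eigenvalue problems for accessory parameters go back to Klein, Hilb and Smirnov; see [T].

## 3. Geometric motivation

### 3.1. The sausage metrics

Put $\alpha=\cosh2u$, $\beta=\sinh 2u$ and $W=\cosh2x+\alpha$. Then

$$
\frac{\beta}{W}\,R_{g_u}=(\log W)''=\frac{4\alpha}{W}-\frac{4\beta^2}{W^2},\qquad \partial_ug_u=\operatorname{Ric}(g_u).
$$

Hence $g_u$ is an ancient Ricci flow with time $-u/2$. It was found in [FOZ] and independently by King and Rosenau [K, Ro]. The number $4\lambda(u)$ is Perelman's eigenvalue [Pe].

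The ground state is positive and simple. It is therefore a bounded even function of $x$ alone, and it solves

$$
\psi''+\Big(\frac{\beta^2}{W^2}-\frac AW\Big)\psi=0,\qquad A=\alpha-\lambda(u)\beta . \tag{3.1}
$$

The function $\lambda$ is positive and continuous, and

$$
\lambda(u)\sim\frac1{2u}\quad(u\to0),\qquad \lambda(u)\sim\frac{\pi^2}{4u^2}\quad(u\to\infty). \tag{3.2}
$$

These asymptotics are due to [FOZ]; Appendix B contains a proof. Equation (3.1) is of Heun type [FO], and its relation to classical conformal blocks is studied in [BLPT].

### 3.2. The conjecture and the state of the art

At one loop, the target metric of a sigma model evolves by Ricci flow [Po, Fr]. From this, [FOZ] predicted that

$$
N\,\big(2-c_N(r)\big)\to6\lambda(u)\qquad\text{as }N\to\infty,\quad \frac{\log(1/r)}{N}\to u\in(0,\infty). \tag{3.3}
$$

The function $6\lambda$ is their scaling function $\kappa_0$; see [FO, §1]. The left side of (3.3) comes from a scattering matrix and the right side from a Lagrangian, so (3.3) is a central test of the correspondence between the two. We know of no earlier proof in any of the following ranges.

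| Range | $N$ fixed | $N\asymp\log(1/r)$ | $N=\infty$ |
|---|---|---|---|
| Earlier evidence | formal [FOZ, ABR] | numerical [FOZ, FO] | numerical [BH] |
| Proof | Corollary 4.2(c) | Corollary 4.2(a) | Corollary 4.2(b) |

## 4. Main results

### 4.1. The central charge

For $0<r<1$, set

$$
e_N(r)=\frac6{N-2}\,\lambda\Big(\frac{\log(1/r)}{N-2}\Big)\quad(N<\infty),\qquad e_\infty(r)=\frac3{\log(1/r)} .
$$

**Theorem 4.1.** *Take either source in (1.2). For every $4\le N\le\infty$ and $r>0$, the system (1.1) has exactly one admissible solution. Moreover,*

$$
\lim_{r\to0}\ \sup_{4\le N\le\infty}\left|\frac{2-c_N(r)}{e_N(r)}-1\right|=0 .
$$

Combining this with (3.2) gives the three cases of the table.

**Corollary 4.2.** *For either source:*

*(a) the conjecture (3.3) holds for every $u>0$;*

*(b) $c_\infty(r)=2-\dfrac{3+o(1)}{\log(1/r)}$ as $r\to0$;*

*(c) $c_N(r)=2-\dfrac{3\pi^2(N-2)+o(1)}{2\log^2r}$ as $r\to0$, for each fixed $N<\infty$.*

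These are statements about the integral equations. We do not construct the quantum field theories, and we do not treat two-loop corrections.

### 4.2. Local behavior

**Theorem 4.3.** *In the limit (3.3), put $h=\pi/(2N-4)$. Let $v_u$ be the solution of (2.1) on the strip $0\le\operatorname{Im}z\le\pi/2$, with $\Gamma=\mathbb R\setminus(-u,u)$, given by Proposition 6.1. Then, for $2\le a\le N-2$,*

$$
h^2Y_a(\theta)-v_u(z)^2\to0,\qquad z=h\Big(\frac{2\theta}\pi+i(a-1)\Big),
$$

*uniformly for $z$ in compact sets disjoint from $\Gamma$.*

The corresponding statements in the other two ranges are contained in Proposition 7.1.

## 5. The equation on a strip

### 5.1. Reformulation

Set

$$
M=N-2,\qquad x=\frac{2\theta}\pi,\qquad \ell=\frac2\pi\log\frac1r,\qquad k(x)=\frac1{2\cosh(\pi x/2)} .
$$

The kernel $k$ is an even probability density of variance one, and $|k'|\le\frac\pi2k$. From now on all functions are regarded as functions of $x$. With $\xi_a=\log(1+Y_a)$, define the *rows*

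$$
L_0=\xi_0+\xi_1,\qquad L_j=\xi_{j+1}\quad(0<j<M),\qquad L_M=\xi_{N-1}+\xi_N .
$$

When $M=\infty$, every term or statement concerning the row $M$ is to be omitted. Let

$$
(PL)_j=\tfrac12\,k*(L_{j-1}+L_{j+1}),\qquad\text{with the convention }L_{-1}=L_1,\quad L_{M+1}=L_{M-1}.
$$

Equation (1.1) reads

$$
\log Y_a=\tfrac12(PL)_0-\rho_a\ \ (a=0,1),\qquad \log Y_{j+1}=(PL)_j,\qquad \log Y_{N-1}=\log Y_N=\tfrac12(PL)_M .
$$

It is therefore equivalent to

$$
L=\mathcal TL,\qquad (\mathcal TL)_j=B_j\big((PL)_j\big), \tag{5.1}
$$

where

$$
B_0(t)=\Lambda(\tfrac t2-\rho_0)+\Lambda(\tfrac t2-\rho_1),\qquad B_j(t)=\Lambda(t)\ \ (0<j<M),\qquad B_M(t)=2\Lambda(\tfrac t2).
$$

The map $\mathcal T$ is order preserving. With $\rho=\rho_0+\rho_1=r\cosh(\pi x/2)$, we have

$$
2\Lambda(\tfrac t2)-\rho\le B_0(t)\le2\Lambda(\tfrac t2),\qquad \tfrac12e^{\frac\pi2(|x|-\ell)}\le\max_a\rho_a\le\rho\le e^{\frac\pi2(|x|-\ell)} . \tag{5.2}
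$$

### 5.2. Comparison

We call $F=(F_j)$ admissible if its rows are non-negative, measurable and bounded, and $\sup F_j=o(j)$ when $M=\infty$. The next lemma is proved in Appendix A.

**Lemma 5.1.** *Let $\underline L$ and $\overline L$ be admissible. Suppose that $\underline L\le\mathcal T\underline L$ and $\overline L\ge\mathcal T\overline L$ at every point where $\underline L>\overline L$. Then $\underline L\le\overline L$. The same holds if $B_0(t)$ is replaced by $\Lambda(t/2)$.*

**Corollary 5.2.** *Equation (5.1) has at most one admissible solution, and it has one whenever there is an admissible $\overline L\ge\mathcal T\overline L$. The solution is smooth and even in $x$. With $b=\sup e^{L_0/2}$, it satisfies*

$$
2\log(j+1)\le L_j\le2\log(j+b). \tag{5.3}
$$

*Proof.* Uniqueness follows from Lemma 5.1. So does evenness, because $B_0$ is even in $x$. The iterates $\mathcal T^n0$ increase and stay below $\overline L$, so they converge to a solution. It is smooth because all derivatives of $k$ are integrable. For each $b\ge1$, the function $2\log(j+b)$ satisfies (5.1) in all rows $j\ge1$. Hence (5.3) also follows from Lemma 5.1. ∎

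### 5.3. Consistency

We identify a function $F(x,y)$ on $\mathbb R\times[0,M]$ with its rows $F(\cdot,j)$. On interior rows we put $\partial_\nu F=0$.

**Lemma 5.3.** *Fix $(x,j)$, and let $\tau>0$ be small.*

*(a) If $|\nabla^3F|\le C\tau^3$ for $|y-j|\le1$, then at $(x,j)$*

$$
PF=F+\tfrac12\Delta F-\partial_\nu F+O(\tau^3).
$$

*(b) Suppose that $|\nabla^nF|\le C\tau^n$, $n=1,2,3$, within distance $1/(2\tau)$ of $(x,j)$, and that $|F(x,j)|\le C\log(1/\tau)$. Let $G\ge0$ everywhere and $G\ge F$ within that distance. Then at $(x,j)$*

$$
PG\ge F+\tfrac12\Delta F-\partial_\nu F-C\tau^3 .
$$

*Proof.* Part (a) is Taylor's formula, since $k$ has mean zero and variance one. For (b), discard the part $|t|>1/(4\tau)$ of the convolution, which is non-negative, and expand the rest. The truncation changes the first three moments of $k$ by $O(e^{-1/(C\tau)})$. ∎

## 6. The limiting profile

Let $u>0$ and $m\in\{\pi/2,\infty\}$. In this section $z=x+iy$ and

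$$
\Sigma=\{0\le\operatorname{Im}z\le m\},\qquad \Gamma=\mathbb R\setminus(-u,u),\qquad d=\operatorname{dist}(z,\Gamma).
$$

**Proposition 6.1.** *There is a function $v=v_u\in C^\infty(\Sigma\setminus\Gamma)$, depending continuously on $u$ in the locally uniform topology, with the following properties.*

*(a) $\Delta\log v=-v^{-2}$, and $\partial_\nu v=1$ on $\partial\Sigma\setminus\Gamma$.*

*(b) $v\asymp d$, and $|\nabla^nv|\le Cd^{1-n}$ for $n=1,2,3$.*

*(c) If $m=\infty$, then $v=y(1+E)$ with $|\nabla^nE|\le C|z|^{-2-n}$ for large $|z|$ and $0\le n\le3$.*

*(d) For $|x|<u$,*

$$
H:=\int_0^m\frac{1+v_y^2-v_x^2}{v^2}\,dy+\frac2{v(x,0)}+\frac2{v(x,m)}=\begin{cases}2\pi\lambda(u),&m=\pi/2,\\ \pi/u,&m=\infty,\end{cases}
$$

*where the term at $y=m$ is omitted if $m=\infty$.*

In both cases we take

$$
v=\frac{\operatorname{Im}f}{|f'|},\qquad f'=\psi^{-2},\qquad \psi''+Q\psi=0, \tag{6.1}
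$$

with $f$ holomorphic and $\operatorname{Im}f>0$ inside $\Sigma$. Such a function solves the equation in (a), and it is unchanged if $f$ is composed with an element of $PSL_2(\mathbb R)$. It will satisfy $v(-\bar z)=v(z)$. Near $z=u$ it will have the form

$$
v=\frac{|\eta|\arg\eta}{|\eta'|}, \tag{6.2}
$$

where $\eta$ is holomorphic near $u$ and real on $\mathbb R$, with $\eta(u)=0$ and $\eta'(u)>0$.

### 6.1. The half-plane

For $m=\infty$, take

$$
f=\log\frac{z-u}{z+u},\qquad Q=\frac{u^2}{(z^2-u^2)^2}.
$$

Then (6.2) holds with $\eta=e^f$. On $(-u,u)$ we have $\operatorname{Im}f=\pi$ and $f'<0$, so $v_y=-1$. The function $-2u/f=z+O(1/z)$ has a real Laurent series at infinity and defines the same $v$. This gives (c).

### 6.2. The strip

Let $m=\pi/2$. With $\alpha,\beta,A$ as in (3.1), put

$$
Q=\frac{\beta^2}{D^2}+\frac AD,\qquad D=\cosh2z-\alpha .
$$

On the top line $y=\pi/2$ we have $D=-W$, so the differential equation in (6.1) is (3.1). Let $\psi$ be the ground state on that line, continued analytically to $\Sigma\setminus\{\pm u\}$. Then $\psi(-\bar z)=\overline{\psi(z)}$.

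**Step 1: Behavior at infinity.** For $x>u$, $Q$ is a real power series in $e^{-2z}$ without constant term. In the variable $e^{-2z}$, the equation has a regular singular point with double exponent $0$. Since $\psi$ is bounded on the top line, it is a real power series in $e^{-2z}$. We normalize $\psi(+\infty)=1$.

Integration along the top line gives $\int Q\psi=0$, so $Q>0$ somewhere on it. As $W\ge\alpha+1$, this forces

$$
A<\frac{\beta^2}{\alpha+1}=\alpha-1 .
$$

**Step 2: Positivity on $(u,\infty)$.** Put $t=\tanh z$, $\gamma=\tanh u$ and $\psi=(t^2-\gamma^2)^{1/2}\phi(t)$. The equation becomes

$$
\big((1-t^2)(t^2-\gamma^2)\phi'\big)'=(2t^2-\mu)\phi,\qquad \mu=\frac A{1+\alpha}<\gamma^2 . \tag{6.3}
$$

By Step 1, $\phi$ is analytic at $t=1$ and $\phi(1)>0$. Integrate (6.3) from $t=1$ downwards. Since $2t^2-\mu>0$ on $[\gamma,1]$, we obtain $\phi\ge\phi(1)$ on $(\gamma,1)$, and $\phi\ge C^{-1}\log\frac1{t-\gamma}$ near $\gamma$.

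Thus $\psi>0$ on $(u,\infty)$. At $z=u$ the equation has double exponent $1/2$, so

$$
\psi=(z-u)^{1/2}\big(a_1(z)-a_2(z)\log(z-u)\big),\qquad a_2(u)>0. \tag{6.4}
$$

Here $a_1,a_2$ are holomorphic near $u$ and real on $\mathbb R$, and $\psi_*=(z-u)^{1/2}a_2$ is itself a solution.

**Step 3: Positivity of $\operatorname{Re}\psi$.** Direct substitution shows that (6.3) is invariant under $\phi(t)\mapsto t^{-1}\phi(\gamma/t)$. The map $t\mapsto\gamma/t$ exchanges the top line $|t|>1$ with the segment $|t|<\gamma$. Hence

$$
(1-t^2)^{-1/2}\,\psi\big(\operatorname{artanh}(t/\gamma)+i\pi/2\big)
$$

is a positive even solution of (6.3) on $(-\gamma,\gamma)$. Consequently $\psi''+Q\psi=0$ has a positive even solution on $(-u,u)$.

On this interval $\operatorname{Re}\psi$ is also an even solution, so it is a multiple of that one. By (6.4) it equals $\pi|x-u|^{1/2}a_2>0$ near $u$, so the multiple is positive. The bounded harmonic function $\operatorname{Re}\psi$ is thus positive on $\partial\Sigma\setminus\{\pm u\}$. By the maximum principle it is positive on $\Sigma\setminus\{\pm u\}$.

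**Step 4: The function $v$.** Since $\psi$ has no zeros, we may define

$$
f(z)=\frac{i\pi}2+\int_{i\pi/2}^z\psi^{-2}.
$$

By (6.4), $f$ extends continuously to $\pm u$. On the top line, $\operatorname{Im}f=\pi/2$ and $f'>0$, which gives $v_y=1$.

For large $x$, Step 1 shows that $f-z$ is a real power series in $e^{-2z}$. Its constant term is real because $\operatorname{Im}f=\pi/2$ on the top line. Hence $f$ is real and increasing on $(u,\infty)$. Also $v=y\big(1+O(e^{-2|x|})\big)$ at infinity, with bounded derivatives.

The function

$$
\omega=-\psi/\psi_*=\log(z-u)-a_1/a_2
$$

is another quotient of solutions that is real and increasing just to the right of $u$. So $f$ and $\omega$ differ by an element of $PSL_2(\mathbb R)$, and (6.2) holds with $\eta=e^\omega$.

Just to the left of $u$, we have $\operatorname{Im}\omega=\pi$ and $\omega'<0$, and $\omega'$ is a constant multiple of $\psi_*^{-2}$. There $v_y=-1$, and $v$ is a positive multiple of $(\operatorname{Re}\psi)^2$. Both identities extend to $(-u,u)$ by analyticity. In particular $\operatorname{Im}f\ge0$ on $\partial\Sigma$. Since $\operatorname{Im}f$ is bounded, it is positive inside. This proves (a).

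### 6.3. Estimates and flux

The function $|\eta|\arg\eta$ is homogeneous of degree one and smooth on the closed upper half-plane minus the origin. It is comparable to the distance to the positive half-axis. So (6.2) gives (b) near $\pm u$. Near the other points of $\Gamma$, $v$ is smooth up to the boundary, with $v=0$ and $v_y=1$ on $\Gamma$. At infinity, (b) follows from (c) or Step 4. Continuity in $u$ follows from that of $\lambda$ and from continuous dependence for linear differential equations.

To prove (d), note that $v=\operatorname{Im}(f\psi\cdot\bar\psi)$, so $\partial_z^2v=-Qv$. Hence

$$
v_{xx}-v_{yy}=-4v\operatorname{Re}Q,\qquad v(v_{xx}+v_{yy})=|\nabla v|^2-1,
$$

the second identity being the equation in (a). Eliminating $v_{xx}$ gives

$$
\frac{1+v_y^2-v_x^2}{v^2}=4\operatorname{Re}Q-2\,\partial_y\Big(\frac{v_y}v\Big).
$$

The boundary conditions now yield $H=4\int_0^m\operatorname{Re}Q\,dy$. This integral is independent of $x\in(-u,u)$, because $Q$ is holomorphic and real on $\partial\Sigma$.

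We evaluate it at $x=0$. For $m=\infty$ it gives $H=\pi/u$. For $m=\pi/2$, use

$$
\int_0^{\pi/2}\frac{dy}{\alpha-\cos2y}=\frac\pi{2\beta},\qquad \int_0^{\pi/2}\frac{dy}{(\alpha-\cos2y)^2}=\frac{\pi\alpha}{2\beta^3}
$$

to get $H=2\pi(\alpha-A)/\beta=2\pi\lambda(u)$. This completes the proof of Proposition 6.1. ∎

## 7. Local behavior: Proof of Theorem 4.3

### 7.1. General strategy

Fix a sequence of pairs $(r,N)$ with $r\to0$, along which $M/\ell$ converges in $[0,\infty]$. All limits refer to this sequence. There are three regimes, each with a mesh size $h\asymp1/\ell$.

- **Regime I:** $M/\ell$ has a finite positive limit. Put $h=\pi/(2M)$, $m=\pi/2$ and $u=\lim h\ell$. Note that $h\ell=\log(1/r)/M$.
- **Regime II:** $M/\ell\to\infty$, with $M=\infty$ allowed. Put $h=1/\ell$, $m=\infty$ and $u=1$.
- **Regime III:** $M/\ell\to0$. Put $h=1/\ell$ and $u=1$.

In Regime III the limit equation is $\varphi''+4e^{-\varphi/2}=0$. It has the solutions

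$$
\varphi_{u'}(X)=2\log\Big(\frac{4u'^2}{\pi^2}\cos^2\frac{\pi X}{2u'}\Big),\qquad |X|<u' .
$$

Define $\Theta=\min\{M,\ell\}/\ell^2$ and

$$
\Phi(x,y)=\begin{cases}2\log\big(h^{-1}v_u(hx+ihy)\big)&\text{in Regimes I and II},\\ \varphi_1(hx)-2\log(h^2M)&\text{in Regime III}.\end{cases}
$$

**Proposition 7.1.** *For small $r$, equation (5.1) has an admissible solution, and $b\le C/\Theta$ in (5.3). Moreover, $L-\Phi\to0$ uniformly on the following sets:*

- *in Regimes I and II, for $h(x+ij)$ in any compact subset of $\Sigma\setminus\Gamma$;*
- *in Regime III, for $hx$ in any compact subset of $(-1,1)$ and all $j$.*

Theorem 4.3 is the case of Regime I. For the proof, we move the endpoints $\pm u$ slightly and add or subtract a constant $K>0$. This makes the profile a strict barrier.

### 7.2. Super-solutions

Fix $K>0$ and $u<u''<u'$. The functions $F$ below satisfy, uniformly on row $0$,

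$$
F\to\infty,\qquad F\le C\log(1/h),\qquad PF=F+o(1).
$$

If $h|x|\ge u''$, then $\max_a\rho_a\ge e^{1/(Ch)}$ by (5.2), and therefore

$$
(\mathcal TF)_0\le\tfrac12(PF)_0+1\le F_0 .
$$

So on row $0$ we only need to check the points with $h|x|\le u''$.

**Regimes I and II.** For small $\delta>0$, let $\sigma=1-\delta/m$ and

$$
\tilde v(z)=\sigma^{-1}v_{u'}(\sigma z+i\delta),\qquad V=h^{-1}\tilde v(hx+ihy),\qquad F=2\log V+K .
$$

Fix $\delta$ so small that $\partial_\nu\tilde v\ge e^{-K/4}$ on $[-u'',u'']$. On row $M$ we have $\partial_\nu\tilde v=1$ in Regime I. In Regime II we have $\partial_\nu\tilde v=1+o(1)$ there, by Proposition 6.1(c).

Let $\tau=h/(1+hj)$. By Proposition 6.1(b), $V\asymp1/\tau$ and $|\nabla^nF|\le C\tau^n$ for $|y-j|\le1$. Lemma 5.3(a) and $\Lambda(t)\le t+e^{-t}$ give

$$
\mathcal TF-F\le\begin{cases}-(1-e^{-K})V^{-2}+O(\tau^3)&\text{on interior rows},\\ -2\big(\partial_\nu\tilde v-e^{-K/2}\big)V^{-1}+O(\tau^2)&\text{on boundary rows}.\end{cases}
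$$

For small $h$, both expressions are negative at all the points that had to be checked.

**Regime III.** Choose a smooth function $p$ on $\mathbb R$, constant near $\pm\infty$, with $p=\varphi_{u'}+K$ on $[-u'',u'']$. Fix $\varepsilon>0$ so small that $p''+4e^{-p/2}\le-3\varepsilon$ on that interval. Put

$$
p_1=-p''-\varepsilon,\qquad p_2=2e^{-p/2}+\varepsilon,
$$

$$
F=-2\log(h^2M)+p(hx)+h^2\Big(\tfrac12p_1(hx)(y-M)^2+p_2(hx)My\Big).
$$

Since $hM\to0$, the last term is $o(1)$. Moreover,

$$
|\nabla^3F|\le Ch^3,\qquad \Delta F=-\varepsilon h^2+o(h^2),\qquad e^{-F}=o(h^2).
$$

Lemma 5.3(a) gives

$$
\mathcal TF-F\le\begin{cases}-\tfrac12\varepsilon h^2+o(h^2)&\text{on interior rows},\\ h^2M\big(-p_2+2e^{-p/2}+o(1)\big)&\text{on row }M,\\ h^2M\big(p_2-p_1+2e^{-p/2}+o(1)\big)&\text{on row }0.\end{cases}
$$

The bracket on row $M$ is $-\varepsilon+o(1)$. The bracket on row $0$ is $p''+4e^{-p/2}+2\varepsilon+o(1)$, which is negative for $h|x|\le u''$.

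**Conclusion.** In each regime $F$ is an admissible super-solution. By Corollary 5.2 and Lemma 5.1, the solution exists and $L\le F$. In particular $b\le C/\Theta$. Let first $r\to0$, then $\delta\to0$, and finally $K\to0$ and $u'\to u$. This gives $\limsup(L-\Phi)\le0$, uniformly on the sets in Proposition 7.1.

### 7.3. Sub-solutions in Regimes I and II

Fix $K>0$, $u'<u$ and a small $\varepsilon>0$. Evaluate $v=v_{u'}$, and the corresponding distance $d$, at $hx+ihy$. Put

$$
V=v/h,\qquad \tau=h/d,\qquad F=2\log V-K-\varepsilon\log(1+1/v).
$$

Let $\underline L=F_+$, extended by zero where $d=0$. This function is admissible.

Consider a point where $\underline L>0$. There $v^{2+\varepsilon}\ge h^2$, so $\tau\to0$ uniformly over such points. By Proposition 6.1(b), $V\asymp1/\tau$ and Lemma 5.3(b) applies. Thus

$$
P\underline L\ge t_0:=F+\tfrac12\Delta F-\partial_\nu F-C\tau^3,\qquad t_0\le2\log V-K+O(\tau).
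$$

The term containing $\varepsilon$ contributes at most $C_0\varepsilon V^{-n}$ to the derivatives of order $n=1,2$, with $C_0$ independent of $\varepsilon$. Using the monotonicity of $B_j$ and (5.2), we find

$$
\mathcal T\underline L-\underline L\ge\begin{cases}\big(e^K-1-C_0\varepsilon-o(1)\big)V^{-2}&\text{on interior rows},\\ 2\big(e^{K/2}-\partial_\nu v-C_0\varepsilon-o(1)\big)V^{-1}-\rho\,\mathbf 1_{\{j=0\}}&\text{on boundary rows}.\end{cases}
$$

On the boundary rows, $\partial_\nu v=1+o(1)$. On row $0$ we have $h|x|<u'$, so $\rho\le e^{-1/(Ch)}$ while $V\le C/h$. Both expressions are therefore positive if $\varepsilon$ is small compared with $K$.

Lemma 5.1 gives $L\ge F$. Let $r\to0$, then $\varepsilon\to0$, and finally $K\to0$ and $u'\to u$. This proves Proposition 7.1 in Regimes I and II.

### 7.4. Sub-solutions in Regime III

**Step 1: A rough bound.** We claim that

$$
L_j(x)\ge2\log M-C\qquad\text{for }|x|\le\ell-M\text{ and all }j. \tag{7.1}
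$$

This is trivial for bounded $M$. For large $M$, let $\tilde L$ be the solution with the same $M$ and with $\ell$ replaced by $M$, and let $\tilde\rho_a$ be its sources. Regime I gives $\tilde L_j(0)\ge2\log M-C$ for all $j$.

If $|x_0|\le\ell-M$, then $\rho_a(x)\le\tilde\rho_a(x-x_0)$ for all $x$. So $\tilde L(\cdot-x_0)$ is a sub-solution of (5.1), and (7.1) follows from Lemma 5.1.

**Step 2: The barrier.** Fix $K>0$, $u'<1$ and $\varepsilon>0$ with $(1+\varepsilon)(1+\varepsilon/4)<e^{K/2}$. Write $X=hx$, $d=u'-|X|$ and $\varphi=\varphi_{u'}$. Put

$$
p=\varphi-K+\varepsilon\log\cos\frac{\pi X}{2u'},\qquad F=-2\log(h^2M)+p(X)-\frac{1+\varepsilon}2\,h^2p''(X)\Big(y-\frac M2\Big)^2 .
$$

Note that $p''=(1+\varepsilon/4)\varphi''$ and $-\varphi''\asymp d^{-2}$. Let $\underline L=F_+$ where $d\ge hM$, and $\underline L=0$ elsewhere.

With $s=d/(hM)\ge1$, we have

$$
F\le2\log M+(4+\varepsilon)\log s+\varepsilon\log(hM)+C .
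$$

Since $hM\to0$, (7.1) shows that $s\to\infty$ uniformly over the points where $\underline L>L$.

At such a point put $\tau=h/d$, so that $M\tau=1/s\to0$. Lemma 5.3(b) applies, and

$$
\Delta F=\varepsilon h^2|p''|+o(\tau^2),\qquad h^2|p''|\asymp\tau^2 .
$$

On interior rows this gives $\mathcal T\underline L\ge P\underline L>\underline L$.

On boundary rows, $\partial_\nu F=\frac{1+\varepsilon}2h^2M|p''|$. Define $t_0$ as in §7.3. Then

$$
t_0\le-2\log(h^2M)+\varphi-K+o(1).
$$

Since $2e^{-\varphi/2}=|\varphi''|/2$ and $h^2M|\varphi''|\asymp M\tau^2\to0$, it follows that

$$
\mathcal T\underline L-\underline L\ge\tfrac12h^2M|\varphi''|\Big(e^{K/2}-(1+\varepsilon)(1+\varepsilon/4)-o(1)\Big)-e^{-1/(Ch)}>0 .
$$

Lemma 5.1 gives $L\ge\underline L$. Taking limits as in §7.3 completes the proof of Proposition 7.1. ∎

## 8. The central charge: Proof of Theorem 4.1

### 8.1. A Pohozaev identity

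Write $[F]_j=F_j(x)-F_{j+1}(x')$. Put $\mu_0=\mu_M=1/2$, and $\mu_j=1$ otherwise. Since $k$ is even,

$$
\sum_j\mu_j\int F_j\,(G-PG)_j\,dx=\mathcal E(F,G):=\frac12\sum_{j<M}\iint k(x-x')\,[F]_j[G]_j\,dx\,dx' . \tag{8.1}
$$

We use this for bounded rows, with $F$ compactly supported in $x$. When $M=\infty$, both $F_j$ and $[G]_j$ will be $O(1/j)$ for fixed $r$, so the sums converge absolutely.

For a smooth $\chi$ with compactly supported derivative, define

$$
J_\chi(x,x')=k(x-x')\big(\chi'(x)+\chi'(x')\big)+k'(x-x')\big(\chi(x)-\chi(x')\big),
$$

$$
\mathcal Q_\chi(F)=\frac14\sum_{j<M}\iint J_\chi\,[F]_j^2\,dx\,dx' .
$$

The flux is

$$
\mathcal H(\chi)=\int\chi'\,\mathcal U\,dx+\mathcal Q_\chi(L),\qquad \mathcal U=\sum_a\operatorname{Li}_2(e^{-\xi_a})+\tfrac14(\xi_0-\xi_1)^2+\rho_0\xi_0+\rho_1\xi_1 .
$$

From now on, $\chi(x)=\chi_*(x/\ell)$. Here $\chi_*$ is a fixed smooth non-decreasing function, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$.

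**Proposition 8.1.** $\quad\dfrac{\pi^2}6\big(2-c_N(r)\big)=\mathcal H(\chi)+O\big(r^{1/2}\sup L_0\big)$.

*Proof.* **Step 1: Compactly supported variations.** Let $\tilde\chi\in C_c^\infty(\mathbb R)$, and apply (8.1) with $F=\tilde\chi L'$ and $G=L$. When $M=\infty$, (5.3) shows that $[L]_j$ and the oscillation of $L_j$ are $O(1/j)$. By (5.1), so is $L_j'$.

On the right side of (8.1),

$$
2[\tilde\chi L']_j[L]_j=\big(\tilde\chi(x)\partial_x+\tilde\chi(x')\partial_{x'}\big)[L]_j^2 .
$$

Integration by parts gives $\mathcal E(\tilde\chi L',L)=-\mathcal Q_{\tilde\chi}(L)$.

On the left side we use

$$
\xi_a'\,(\xi_a-\log Y_a)=-\big(\operatorname{Li}_2(e^{-\xi_a})\big)'
$$

and, for row $0$,

$$
\tfrac12L_0'\,(L-PL)_0=\sum_{a=0,1}\xi_a'\,(\xi_a-\log Y_a-\rho_a)-\tfrac14\big((\xi_0-\xi_1)^2\big)' .
$$

Summing over the rows gives $\sum_j\mu_jL_j'(L-PL)_j=-\mathcal U'+\sum_a\rho_a'\xi_a$. Hence

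$$
\mathcal H(\tilde\chi)=-\int\tilde\chi\sum_{a=0,1}\rho_a'\xi_a\,dx . \tag{8.2}
$$

**Step 2: The flux at infinity.** Keep $r$ fixed. As $x\to+\infty$, we have $\rho_0\to\infty$ and $\rho_1\to0$. The constants $\limsup L_j(x)$ and $\liminf L_j(x)$ therefore form a sub-solution and a super-solution of (5.1) with $B_0(t)$ replaced by $\Lambda(t/2)$. That system is solved by $2\log(j+2)$. By Lemma 5.1, $L_j(x)\to2\log(j+2)$.

Also $\xi_0\to0$, $\xi_1\to\log4$ and $\rho_a\xi_a\to0$. Since $\iint J_\chi=1$, dominated convergence based on (5.3) gives

$$
\lim_{x_0\to+\infty}\mathcal H\big(\chi(\cdot-x_0)\big)=\sum_{n=1}^{N-1}\Big(\operatorname{Li}_2(n^{-2})+\log^2\frac{n+1}n\Big)+2\operatorname{Li}_2(1/N).
$$

We use the classical duplication and Landen formulas

$$
\operatorname{Li}_2(z^2)=2\operatorname{Li}_2(z)+2\operatorname{Li}_2(-z),\qquad \operatorname{Li}_2(-z)+\operatorname{Li}_2\Big(\frac z{1+z}\Big)=-\tfrac12\log^2(1+z),
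$$

valid for $0\le z\le1$. They show that the $n$-th summand equals $2\operatorname{Li}_2(\frac1n)-2\operatorname{Li}_2(\frac1{n+1})$. So the limit is $2\operatorname{Li}_2(1)=\pi^2/3$.

**Step 3: Conclusion.** Take $\tilde\chi=\chi-\chi(\cdot-x_0)$ in (8.2) and let $x_0\to\infty$. Since $\xi_a\le Y_a=O(e^{-\rho_a})$, the integral converges, and

$$
\mathcal H(\chi)=\frac{\pi^2}3-\int\chi\sum_a\rho_a'\xi_a\,dx .
$$

We have $|\rho_a'-\frac\pi2\rho_a|\le Cre^{-\pi x/2}$ for $x>0$, and $\int_{|x|\le\ell/2}\rho\le Cr^{1/2}$. Up to the stated error, the last integral is therefore $\frac\pi2\int_0^\infty\sum_a\rho_a\xi_a\,dx$. The function $\sum_a\rho_a\xi_a$ is even, so by (1.3) this equals $\frac{\pi^2}6c_N(r)$. ∎

### 8.2. Energy estimate

We return to the sequence of §7.1. Replace $\Phi(x,y)$ by $\Phi(\iota(x),y)$, where $\iota:\mathbb R\to[-0.9\ell,0.9\ell]$ is smooth, $\iota(x)=x$ for $|x|\le0.8\ell$, and $|\iota'|+\ell|\iota''|\le C$. By Proposition 6.1(b), (c) and the formula for $\varphi_1$,

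$$
|\Phi_y|\le\frac C{\ell+y},\qquad |\Phi_x|\le\frac{C\ell}{(\ell+y)^2},\qquad |\nabla^2\Phi|+e^{-\Phi}\le\frac C{(\ell+y)^2}. \tag{8.3}
$$

On boundary rows we also have $|\Phi_y|+e^{-\Phi/2}\le C\Theta$. Note that $\sum_{j\le M}(\ell+j)^{-2}\le C\Theta$.

Put $w=L-\Phi$. From (5.3) with $b\le C/\Theta$, we get

$$
|w_j(x)|\le\frac{C\ell}{j+1}\qquad\text{for all }x\text{ and }j. \tag{8.4}
$$

Together with Proposition 7.1, this yields

$$
\sup_{j,\ |x|\le0.8\ell}|w_j(x)|\to0,\qquad \sum_j\int_{|x|\le0.8\ell}w_j^2\,dx=o(\ell^3\Theta). \tag{8.5}
$$

Indeed, rows with $j>n\ell$ occur for large $n$ only in Regime II. By (8.4), they contribute at most $C/n$ to the supremum and $C\ell^2/n$ to the sum.

Let $\zeta(x)$ be a cut-off supported in $|x|\le0.7\ell$, equal to $1$ for $|x|\le0.6\ell$, with $|\zeta'|\le C/\ell$.

**Lemma 8.2.** $\mathcal E(\zeta w,\zeta w)=o(\ell\Theta)$.

*Proof.* By (8.1),

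$$
\mathcal E(\zeta w,\zeta w)=\sum_j\mu_j\int\zeta^2w_j\,(w-Pw)_j+\frac12\sum_{j<M}\iint k(x-x')\,w_j(x)w_{j+1}(x')\big(\zeta(x)-\zeta(x')\big)^2 .
$$

Equation (5.1) and (5.2) bound $|L-PL|$ by $Ce^{-L}$ on interior rows, and by $Ce^{-L/2}+\rho$ on boundary rows. Taylor's formula and (8.3) bound $|\Phi-P\Phi|$ by $C(\ell+j)^{-2}$ on interior rows, and by $C\Theta$ on boundary rows. Hence $\sum_j|w-Pw|_j\le C\Theta$ on the support of $\zeta$. By (8.5), the first sum is $o(\ell\Theta)$.

In the second sum, the pairs with $|x|,|x'|\le0.8\ell$ contribute $o(\ell\Theta)$, again by (8.5). The other pairs contribute only if $|x-x'|\ge0.1\ell$. By (8.4), their total is exponentially small in $\ell$. ∎

### 8.3. Evaluation of the flux

**Lemma 8.3.** *We have*

$$
\mathcal H(\chi)=\int\chi'\Big(\frac14\sum_{j<M}(\Phi_y^2-\Phi_x^2)(x,j)+\sum_{0<j<M}e^{-\Phi_j}+2e^{-\Phi_0/2}+2e^{-\Phi_M/2}\Big)dx+o(\Theta).
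$$

*Proof.* On the support of $\chi'$, we have $\rho\le r^{1/2}$ and $\xi_0,\xi_1=L_0/2+O(\rho)$. By (8.5), the term $\int\chi'\mathcal U$ gives the exponential terms in the formula, up to $o(\Theta)$.

Put $t=x-x'$. The kernel $J_\chi$ vanishes unless the segment between $x$ and $x'$ meets $[-\ell/2,\ell/2]$, and

$$
|J_\chi|\le C\ell^{-1}(1+|t|)k(t)\le C\ell^{-1}(k*k*k)(t).
$$

Let $|\mathcal Q|$ denote the form $\mathcal Q_\chi$ with $J_\chi$ replaced by $|J_\chi|$. Write $F_j(x)-F_{j+1}(x')$ as a sum of three differences between the rows $j$ and $j+1$. The bound by $k*k*k$ then gives

$$
|\mathcal Q|(F)\le C\ell^{-1}\mathcal E(F,F).
$$

Thus $|\mathcal Q|(\zeta w)=o(\Theta)$ by Lemma 8.2. By (8.4), $|\mathcal Q|((1-\zeta)w)$ is exponentially small. By (8.3), $|\mathcal Q|(\Phi)\le C\Theta$. The Cauchy–Schwarz inequality yields

$$
\mathcal Q_\chi(L)=\mathcal Q_\chi(\Phi)+o(\Theta).
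$$

Finally, we expand

$$
[\Phi]_j=t\Phi_x-\Phi_y+O\Big(\frac{1+t^2}{(\ell+j)^2}\Big),\qquad J_\chi=\chi'(x)\,(2k+tk')(t)+O\Big(\frac{(1+t^2)k(t)}{\ell^2}\Big).
$$

The last error is supported in $|x|\le\ell/2+|t|$. The moments of $2k+tk'$ of orders $0,1,2$ are $1,0,-1$. Therefore

$$
\mathcal Q_\chi(\Phi)=\frac14\sum_{j<M}\int\chi'\,(\Phi_y^2-\Phi_x^2)\,dx+O(\Theta/\ell).\qquad∎
$$

### 8.4. Proof of Theorem 4.1

Uniqueness is part of Corollary 5.2. For fixed $N$, a sequence $r\to0$ lies in Regime II or III, so Proposition 7.1 gives solutions for arbitrarily small $r$. A solution for one value of $r$ is a super-solution for every larger value. Hence solutions exist for all $r>0$.

Every sequence $(r,N)$ with $r\to0$ has a subsequence in one of the three regimes. So it suffices to show that $2-c_N(r)\sim e_N(r)$ in each regime. Since $b\le C/\Theta$, the error in Proposition 8.1 is $o(\Theta)$.

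In Regimes I and II, the bracket in Lemma 8.3 is $h$ times a Riemann sum for the quantity $H$ of Proposition 6.1(d), with tails controlled by (8.3). Hence $\mathcal H(\chi)=h(H+o(1))$.

In Regime III, the bracket equals

$$
h^2M\big(4e^{-\varphi_1/2}-\tfrac14\varphi_1'^2\big)+o(\Theta)=\pi^2h^2M+o(\Theta).
$$

Proposition 8.1 now gives

$$
2-c_N(r)\sim\begin{cases}\dfrac{6\lambda(u)}M&\text{in Regime I},\\[2mm] \dfrac6{\pi\ell}=\dfrac3{\log(1/r)}&\text{in Regime II},\\[2mm] \dfrac{6M}{\ell^2}=\dfrac{3\pi^2M}{2\log^2r}&\text{in Regime III}.\end{cases}
$$

By the continuity of $\lambda$ and (3.2), each of these is asymptotic to $e_N(r)$. ∎

## Appendix A. Maximum principle

*Proof of Lemma 5.1.* Let $w=(\underline L-\overline L)_+$ and $m_j=\sup w_j$. The row $(P\underline L)_j$ is bounded. Below its supremum we have $0\le B_j'\le q_j$ for a constant $q_j<1$; for $j=0$ this follows from $B_0'(t)\le\Lambda'(t/2)$. Thus $w_j\le q_j(Pw)_j$, and

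$$
m_0\le q_0m_1,\qquad m_j\le q_j\,\frac{m_{j-1}+m_{j+1}}2,\qquad m_M\le q_Mm_{M-1}.
$$

If $M<\infty$, the largest $m_j$ must vanish. If $M=\infty$, the sequence $m_j$ is convex and $o(j)$, hence non-increasing. Then $m_0\le q_0m_1\le q_0m_0$, so all $m_j$ vanish. The proof is unchanged when $B_0(t)=\Lambda(t/2)$. ∎

## Appendix B. Asymptotics of the eigenvalue

*Proof of (3.2).* As $u\to0$, the metric $g_u/u$ converges smoothly to the round metric of scalar curvature $2$. Hence $u\lambda(u)\to1/2$.

For large $u$, the factorization $W=2\cosh(x-u)\cosh(x+u)$ gives

$$
\lambda(u)=\inf_\psi\frac{\int\psi'^2+\frac14\big(\operatorname{sech}^2(x-u)+\operatorname{sech}^2(x+u)\big)\psi^2\,dx}{\int\frac12\big(\tanh(x+u)-\tanh(x-u)\big)\psi^2\,dx}.
$$

The test function $\cos(\pi x/2u)\,\mathbf 1_{[-u,u]}$ shows that $\lambda(u)\le(1+o(1))\pi^2/(4u^2)$.

Conversely, suppose the numerator equals $1$. Then $|\psi(\pm u)|\le C$ and $|\psi(x)|\le C+|x\mp u|^{1/2}$. The weight in the denominator is at most $\min\{1,e^{-2(|x|-u)}\}$, so the region $|x|>u$ contributes $O(1)$ to it.

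On $[-u,u]$, subtract the affine interpolant of the endpoint values and apply the Poincaré inequality. This gives

$$
\|\psi\|_{L^2(-u,u)}\le\frac{2u}\pi+C\sqrt u .
$$

So the denominator is at most $(1+o(1))\,4u^2/\pi^2$, which is the matching lower bound on $\lambda(u)$. ∎
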